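\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand\nat{\mathbb{N}}
\newcommand\real{\mathbb{R}}
\newcommand\Open{\mathcal{O}}
\newcommand\upc{{\uparrow}}
\newcommand\dc{{\downarrow}}
\newcommand\diff{\smallsetminus}
\newcommand\mass[1]{\lVert #1 \rVert}
\newcommand\cone[1]{\langle #1 \rangle}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{An Exact Criterion for Projective Limits\\ of Continuous Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}
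\maketitle

\begin{abstract}
  \noindent We characterize the projective systems of topological
  spaces on which every compatible family of continuous valuations has
  a limit.  We also prove a sharp Daniell-Kolmogorov theorem, and
  theorems in the style of Prohorov that assume no uniform tightness.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Suppose that a random object is known only through a directed family
of observations.  We then have a projective system of spaces
${(p_{ij} \colon X_j \to X_i)}_{i \sqsubseteq j \in I}$ and a
continuous valuation $\nu_i$ on each $X_i$, with
$p_{ij}[\nu_j] = \nu_i$.  When are the $\nu_i$ the images of a single
continuous valuation on the limit of the spaces $X_i$?

For measures, the classical answers are those of Daniell, Kolmogorov
and Prohorov.  For continuous valuations on non-Hausdorff spaces, the
question was taken up by Goubault-Larrecq \cite{GL18}.  The best
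results we know of are his.  As collected in
\cite[Proposition~4.1]{GL24}, they give a positive answer when:
\begin{itemize}
\item[(a)] the system consists of embedding-projection pairs; or
\item[(b)] $I$ has a countable cofinal subset and the $X_i$ are
  locally compact and sober; or
\item[(c)] $I$ has a countable cofinal subset, the $\nu_i$ are locally
  finite, and the $X_i$ are LCS-complete \cite{dBGLJL}, that is,
  $G_\delta$ subspaces of locally compact sober spaces; or
\item[(d)] the $X_i$ are sober, the $p_{ij}$ are proper, and the
  $\nu_i$ are tight.
\end{itemize}
Cases (b) and (c) are Theorems~8.1 and~9.4 of \cite{GL18}.  They are
obtained there from a Prohorov theorem, which says that a tight limit
exists exactly when the family is uniformly tight.

Our first result replaces these sufficient conditions by a necessary
and sufficient one, valid for all spaces and all index sets.  Every
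compatible family has a limit if and only if, whenever
$C_i \subseteq X_i$ are closed sets with $C_i = \cl(p_{ij}[C_j])$, the
limit of the $C_i$ has dense image in each $C_i$
(Theorem~\ref{thm:main}).  This condition does not mention valuations.

With it we remove tightness from (d).  We also remove local finiteness
from (c), while enlarging the class of spaces to the sober
\emph{partition-complete} spaces, and the limit remains tight
(Theorems~\ref{thm:pc} and~\ref{thm:pc:tight}).  That class is
strictly larger, and contains all $\boldsymbol\Pi^0_2$ subspaces of
locally compact sober spaces.  For sequences of locally finite
valuations on countably based sober spaces, no completeness is needed:
a tight limit exists as soon as each $\nu_i$ is tight, and always
exists if the spaces are analytic (Theorem~\ref{thm:cb}).

The case of products calls for a correction.  Theorem~5.3 of
\cite{GL18} asserts a Daniell-Kolmogorov theorem for arbitrary spaces
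and valuations.  That statement is false, as Remark~\ref{rem:gap}
explains.  (This comment and our statement numbers refer to the arXiv
version.  Results (a)--(c) do not depend on that theorem, and we
reprove (d).)  We show that the statement holds for all powers of a
space exactly when the space is compact.  For probability valuations
on arbitrary spaces, we show that it holds under a summability
condition on the one-dimensional marginals, and that this condition is
sharp.

Several ingredients have classical ancestors.  The density condition
is the conclusion of Bourbaki's Mittag-Leffler theorem
\cite{Bourbaki}, and its necessity is the idea by which \cite{GL24}
derives results on hyperspaces from results on valuations; our
contribution is its sufficiency.  Imposing compactness on
one-dimensional marginals only is an idea of Marczewski
\cite{Marczewski}.  Our definition of partition-completeness adapts a
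game studied by Michael \cite{Michael} and by Telg\'arsky and Wicke
\cite{TW}.  Plewe \cite{Plewe96,Plewe97} used related games and
completeness properties to prove that countable localic products are
spatial (see also \cite{Hohti}), and Proposition~\ref{prop:ML} is in
that line of work.

\paragraph{Outline.}  Section~\ref{sec:prelim} fixes notation and
lists the results that we borrow.  The criterion is proved in
Section~\ref{sec:closed}, and products are treated in
Section~\ref{sec:DK}.  The rest of the paper is about countable
systems.  We build limits over partition-complete spaces in
Section~\ref{sec:pc}, prove them tight in Section~\ref{sec:tight}, and
turn to countably based spaces in Section~\ref{sec:cb}.
Counterexamples follow the theorems whose assumptions they justify.

\section{Preliminaries}
\label{sec:prelim}

Our terminology is that of \cite{GL13,GL18}.  Compactness includes no
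separation axiom, $\Open X$ is the lattice of open subsets of $X$, and
$\upc$, $\dc$ refer to the specialization preordering $\leq$.

By a \emph{valuation} on $X$ we always mean a continuous one: a
Scott-continuous map $\nu \colon \Open X \to [0,\infty]$ with
$\nu(\emptyset)=0$ and
$\nu(U \cup V) + \nu(U \cap V) = \nu(U)+\nu(V)$.  Its image under a
continuous map $f$ is $f[\nu] = \nu \circ f^{-1}$, and $\nu_{|V}$ is
the valuation $U \mapsto \nu(U \cap V)$.  Its \emph{support}
$\supp \nu$ is the complement of the largest open set of value $0$.
Thus an open set $V$ meets $\supp\nu$ if and only if $\nu(V)>0$.

We call $\nu$ \emph{bounded} if $\nu(X)<\infty$, a \emph{probability}
valuation if $\nu(X)=1$, and \emph{locally finite} if every open set
is a directed union of open sets of finite value.  For $K$ compact,
$\nu^\bullet(K)$ is the infimum of $\nu(U)$ over the open sets
$U \supseteq K$.  We call $\nu$ \emph{tight} if, whenever
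$r < \nu(U)$, some compact $K \subseteq U$ has
$\nu^\bullet(K) \geq r$.  One may take $K$ saturated, by passing to
$\upc K$.  If $\nu$ is tight, then so are $f[\nu]$ and $\nu_{|V}$.

A \emph{crescent} is the intersection of an open set and a closed set.
The finite disjoint unions of crescents form the Boolean algebra of
\emph{constructible} sets.  By the Smiley-Horn-Tarski theorem (see
\cite{KL}), a bounded valuation has a unique finitely additive,
non-negative extension to that algebra.  Applying this to $\nu_{|V}$
gives a meaning to $\nu(E)$ whenever $E$ is a constructible subset of
an open set $V$ with $\nu(V)<\infty$.  The result does not depend on
$V$, and the formula $f[\nu](E)=\nu(f^{-1}(E))$ persists.

We shall use the following facts on sober spaces.
\begin{itemize}
\item[(F1)] If $X$ is sober, then every Scott-open filter of $\Open X$
  is the filter of open neighborhoods of a unique compact saturated
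  set (the Hofmann-Mislove theorem, see \cite{GL13}).
\item[(F2)] In a sober space, the intersection of a saturated set with
  a closed set is a sober subspace \cite[Lemma~7.3]{GL18}.
\item[(F3)] The limit $K$ of a projective system of compact sober
  spaces $K_i$ is compact, and is non-empty if all the $K_i$ are
  \cite[Theorem~2.2.20]{FK}.  An open subset of $K_i$ that contains
  the image of $K$ contains the image of some $K_j$, $j \sqsupseteq i$
  \cite[Lemma~7.4]{GL18}.
\item[(F4)] Every bounded valuation on a locally compact sober space
  extends to a Borel measure (Alvarez-Manilla, see
  \cite[Theorem~5.3]{KL}).
\end{itemize}

Let ${(p_{ij} \colon X_j \to X_i)}_{i \sqsubseteq j \in I}$ be a
projective system of spaces over a directed preordered set $I$.  Its
limit is the subspace $X$ of $\prod_i X_i$ defined by the equations
$p_{ij}(x_j)=x_i$, with projections $p_i$.  Valuations $\nu_i$ on the
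spaces $X_i$ form a \emph{compatible family} if $p_{ij}[\nu_j]=\nu_i$
whenever $i \sqsubseteq j$.  A \emph{limit} of the family is a
valuation $\nu$ on $X$ with $p_i[\nu]=\nu_i$ for all $i$.  There is at
most one \cite[Proposition~3.3]{GL18}.

\begin{problem}
  \label{pb}
  Say that a projective system has the \emph{extension property} if
  every compatible family on it has a limit.  Which systems have the
  extension property?
\end{problem}

If $I$ has a countable cofinal subset, then it has a cofinal monotone
sequence.  Restricting to that sequence changes neither $X$ nor the
existence of limits, so in this case our proofs will assume $I=\nat$.

\section{Reduction to closed sets}
\label{sec:closed}

Fix a projective system.  An \emph{open net} is a family
$u={(U_i)}_{i \in I}$ of open sets $U_i \subseteq X_i$ such that
$p_{ij}^{-1}(U_i) \subseteq U_j$ whenever $i \sqsubseteq j$.  We write
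$|u|$ for the directed union $\bigcup_i p_i^{-1}(U_i)$.  Open nets are
closed under componentwise unions and binary intersections, and
$u \mapsto |u|$ preserves these operations.

We need two kinds of open nets.  For $U \in \Open X$, let the $i$th
component of $U^*$ be the largest open subset of $X_i$ whose inverse
image lies in $U$.  Then $U^*$ is an open net and $|U^*|=U$
\cite[Lemma~3.1]{GL18}.  For $V \in \Open X_i$, let the $j$th component
of $[V]_i$ be $p_{ij}^{-1}(V)$ if $j \sqsupseteq i$, and $\emptyset$
otherwise.  Then $|[V]_i| = p_i^{-1}(V)$.

Given a compatible family ${(\nu_i)}_{i \in I}$, the \emph{mass} of an
open net $u$ is
\[
  \mass u = \sup_{i \in I} \nu_i(U_i).
\]
The numbers $\nu_i(U_i)$ increase with $i$.  It follows that
$\mass{u \cup v}+\mass{u \cap v}=\mass u+\mass v$, and that two nets
that agree above some index have the same mass.  Also, mass commutes
with directed unions, and $\mass{[V]_i}=\nu_i(V)$.

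\begin{lemma}
  \label{lem:cover}
  A compatible family has a limit if and only if
  $\nu_i(V) \leq \mass u$ for all $i \in I$, $V \in \Open X_i$ and open
  nets $u$ such that $p_i^{-1}(V) \subseteq |u|$.  The limit $\nu$
  then satisfies $\nu(|u|)=\mass u$ for every open net $u$.
\end{lemma}
\begin{proof}
  A limit $\nu$ satisfies $\nu(|u|)=\mass u$ by Scott-continuity, and
  the inequality follows by monotonicity.

  Conversely, the condition shows that $|v| \subseteq |u|$ implies
  $\mass v \leq \mass u$.  Hence $\nu(|u|)=\mass u$ defines a
  monotonic map on $\Open X$.  It is strict and modular because mass
  is, and $\nu(p_i^{-1}(V))=\mass{[V]_i}=\nu_i(V)$.  If $U$ is the
  directed union of open sets $U_a$, then the nets $U_a^*$ form a
  directed family, whose union $u$ satisfies $|u|=U$.  Therefore
  $\nu(U)=\mass u=\sup_a \mass{U_a^*}=\sup_a \nu(U_a)$.
\end{proof}

\begin{definition}
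  A \emph{closed thread} is a family of closed sets
  $C_i \subseteq X_i$ such that $C_i=\cl(p_{ij}[C_j])$ whenever
  $i \sqsubseteq j$.  It is \emph{realized} if, letting
  $C=\bigcap_j p_j^{-1}(C_j)$, the set $p_i[C]$ is dense in $C_i$ for
  every $i$.
\end{definition}

The supports of a compatible family form a closed thread.  Indeed, an
open set $V$ meets $\supp\nu_i$ if and only if
$\nu_j(p_{ij}^{-1}(V))>0$, if and only if $V$ meets
$p_{ij}[\supp \nu_j]$.  Item~2 below is the key step: the mass that a
covering net fails to account for is itself carried by a compatible
family.

\begin{lemma}
  \label{lem:residual}
  Let ${(\nu_i)}_{i \in I}$ be a compatible family.
  \begin{enumerate}
  \item If it has a limit, then its thread of supports is realized.
  \item If it has no limit, then some compatible family
    ${(\rho_i)}_{i \in I}$ has an unrealized thread of supports.  If
    the $\nu_i$ are locally finite, then the $\rho_i$ can be taken to
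    be probability valuations.
  \end{enumerate}
\end{lemma}
\begin{proof}
  1.  The complements of the sets $C_j=\supp\nu_j$ form an open net
  $u$ with $\mass u=0$ and $|u|=X \diff C$.  If $V \in \Open X_i$
  misses $p_i[C]$, then $p_i^{-1}(V) \subseteq |u|$.  So $\nu_i(V)=0$
  by Lemma~\ref{lem:cover}, and $V$ misses $C_i$.

  2.  Lemma~\ref{lem:cover} provides $i$, $V$ and
  $u={(U_j)}_{j \in I}$ with $p_i^{-1}(V) \subseteq |u|$ and
  $\mass u<\nu_i(V)$.  In particular $\mass u$ is finite, and for
  $O \in \Open X_j$ we may put
  \[
    \rho_j(O) = \mass{u \cup ([O]_j \cap [V]_i)} - \mass u .
  \]
  The map $O \mapsto u \cup ([O]_j \cap [V]_i)$ preserves non-empty
  unions and binary intersections, and sends $\emptyset$ to $u$.
  Hence $\rho_j$ is a valuation.  For $j \sqsubseteq k$, the nets
  $[O]_j$ and $[p_{jk}^{-1}(O)]_k$ agree above $k$, so
  $p_{jk}[\rho_k]=\rho_j$.

  Since $[U_j]_j \subseteq u$, we have $\rho_j(U_j)=0$.  So the set
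  $C=\bigcap_j p_j^{-1}(\supp\rho_j)$ misses $|u|$, and $V$ misses
  $p_i[C]$.  But $\rho_i(V) \geq \nu_i(V)-\mass u>0$, so $V$ meets
  $\supp\rho_i$.  The thread is therefore not realized.

  If $\nu_i$ is locally finite, we first shrink $V$ so that
  $\mass u<\nu_i(V)<\infty$.  The common value of the numbers
  $\rho_j(X_j)$ is then positive and at most $\nu_i(V)$, and we divide
  by it.
\end{proof}

We can now solve Problem~\ref{pb}.

\begin{theorem}[The criterion]
  \label{thm:main}
  Consider any projective system of topological spaces.
  \begin{enumerate}
  \item It has the extension property if and only if every closed
    thread is realized.
  \item Every compatible family of locally finite valuations has a
    limit if and only if the thread of supports of every compatible
    family of probability valuations is realized.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Both items follow from Lemma~\ref{lem:residual}, once we know that
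  every closed thread ${(C_i)}_{i \in I}$ is the thread of supports of
  a compatible family.  Let $\nu_i(V)$ be $\infty$ if $V$ meets $C_i$,
  and $0$ otherwise.  This is a valuation with support $C_i$, and
  $p_{ij}[\nu_j]=\nu_i$ because $C_i=\cl(p_{ij}[C_j])$.
\end{proof}

\begin{remark}
  Consider the valuation functor and the Hoare hyperspace functor of
  all closed sets.  For both, the comparison map of a projective limit
  is an embedding \cite[Lemma~3.3]{GL24}.  Item~1 therefore says that
  they preserve exactly the same projective limits.
\end{remark}

A continuous map $f$ is \emph{proper} if $\dc f[F]$ is closed for
every closed $F$, and $f^{-1}(Q)$ is compact for every compact
saturated $Q$.  Here is case (d) of the introduction, without
tightness.

\begin{corollary}
  Every projective system of sober spaces and proper maps has the
  extension property.
\end{corollary}
\begin{proof}
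  Let ${(C_j)}_{j \in I}$ be a closed thread and $x \in C_i$.  For
  $j \sqsupseteq i$, properness gives $C_i=\dc p_{ij}[C_j]$.  So
  $K_j=C_j \cap p_{ij}^{-1}(\upc x)$ is non-empty.  It is compact, and
  sober by (F2).  The $K_j$ form a projective system over a cofinal
  subset of $I$, so (F3) yields a point $\vec y \in C$ with
  $x \leq y_i$.  Hence $x \in \cl(p_i[C])$, and
  Theorem~\ref{thm:main} applies.
\end{proof}

\section{A sharp Daniell-Kolmogorov theorem}
\label{sec:DK}

In this section ${(X_i)}_{i \in I}$ is any family of spaces.  The
\emph{product system} consists of the spaces
$X_J=\prod_{i \in J} X_i$, for finite $J \subseteq I$, and of the
projections between them.  Its limit is $\prod_{i \in I} X_i$.  Given a
compatible family ${(\nu_J)}_J$, we abbreviate $\nu_{\{i\}}$ as
$\nu_i$.

\begin{lemma}
  \label{lem:tube}
  Let $J_0 \subseteq I$ be finite, and let $K_i \subseteq X_i$ be
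  compact and non-empty for each $i \notin J_0$.  Let
  $V \in \Open X_{J_0}$ and let $u={(U_J)}_J$ be an open net with
  $p_{J_0}^{-1}(V) \subseteq |u|$.  Then $V$ is the directed union of
  the open sets $O \subseteq V$ such that
  \[
    O \times \prod_{i \in J \diff J_0} O_i \subseteq U_J \tag{$*$}
  \]
  for some finite $J \supseteq J_0$ and some open sets
  $O_i \supseteq K_i$.
\end{lemma}
\begin{proof}
  For $x \in V$, the set $\{x\} \times \prod_{i \notin J_0} K_i$ is
  compact, so it lies in $p_J^{-1}(U_J)$ for some $J \supseteq J_0$.
  As the $K_i$ are non-empty,
  $\{x\} \times \prod_{i \in J \diff J_0} K_i \subseteq U_J$.  By the
  tube lemma, an open box fits between these two sets, which gives
  $(*)$ for some open $O$ with $x \in O \subseteq V$.

  In $(*)$ we can enlarge $J$, taking $O_i=X_i$ for the new indices.
  Given two solutions with the same $J$, we obtain a third by taking
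  the union of the two sets $O$ and the intersections of the
  corresponding sets $O_i$.  This proves directedness.
\end{proof}

\begin{theorem}[Products]
  \label{thm:DK}
  A compatible family ${(\nu_J)}_J$ on the product system has a limit
  in each of the following cases:
  \begin{enumerate}
  \item every $X_i$ is compact;
  \item the $\nu_J$ are probability valuations, and there are compact
    sets $K_i \subseteq X_i$ with
    $\sum_{i \in I} (1-\nu_i^\bullet(K_i))<\infty$.
  \end{enumerate}
  In particular, a compatible family of probability valuations has a
  limit if $I$ is countable and every $\nu_i$ is tight.
\end{theorem}
\begin{proof}
  If some $X_i$ is empty, then every $\nu_J$ is zero, and zero is a
  limit.  Otherwise, let $p_{J_0}^{-1}(V) \subseteq |u|$.  By
  Lemma~\ref{lem:cover}, it is enough to show that
  $\nu_{J_0}(V) \leq \mass u$.

  1.  Apply Lemma~\ref{lem:tube} with $K_i=X_i$.  Then $(*)$ gives
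  $\nu_{J_0}(O) \leq \nu_J(U_J) \leq \mass u$, and we take the supremum
  over $O$.

  2.  Let $0<\epsilon<1$.  Enlarging $J_0$, and replacing $V$ by its
  inverse image, we may assume that
  $\sum_{i \notin J_0}(1-\nu_i^\bullet(K_i))<\epsilon$.  Then $K_i$ is
  non-empty for $i \notin J_0$.  Modularity yields
  $\nu_J(A \cap B) \geq \nu_J(A)-(1-\nu_J(B))$ for open $A$, $B$, so
  $(*)$ implies
  \[
    \mass u \geq \nu_J(U_J) \geq \nu_{J_0}(O)-\sum_{i \in J \diff J_0}
    (1-\nu_i(O_i)) \geq \nu_{J_0}(O)-\epsilon .
  \]
  Hence $\mass u \geq \nu_{J_0}(V)-\epsilon$, and $\epsilon$ is
  arbitrary.

  For the last claim, assume $I \subseteq \nat$ and choose $K_i$ with
  $\nu_i^\bullet(K_i) \geq 1-2^{-i}$.
\end{proof}

The next two results show that both cases are sharp.

\begin{theorem}
  \label{thm:compact}
  A space $Y$ is compact if and only if, for every set $I$, the
  product system of $Y^I$ has the extension property.
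\end{theorem}
\begin{proof}
  One direction is Theorem~\ref{thm:DK}.  Assume that $Y$ is not
  compact.  Let ${(U_\xi)}_{\xi<\kappa}$ be an open cover with no
  finite subcover, with the infinite cardinal $\kappa$ as small as
  possible.  The closed sets
  $F_\xi=Y \diff \bigcup_{\eta \leq \xi} U_\eta$ decrease, have empty
  intersection, and are non-empty by minimality.

  Let $I=\kappa^+$.  As in the construction of an Ulam matrix, fix an
  injection $e_\beta \colon \beta \to \kappa$ for each $\beta \in I$.
  Let $C_J \subseteq Y^J$ be the closed set of tuples $\vec x$ such
  that, for all $\alpha<\beta$ in $J$, at least one of $x_\alpha$,
  $x_\beta$ is in $F_{e_\beta(\alpha)}$.  For $J \subseteq J'$, any
  element of $C_J$ extends to one of $C_{J'}$: put the new coordinates
  in $F_\xi$, where $\xi$ bounds the finitely many relevant values
  $e_\beta(\alpha)$.  So the $C_J$ form a closed thread of non-empty
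  sets.

  Suppose that some $\vec x \in Y^I$ projects into every $C_J$.  Each
  $x_\alpha$ is outside some $F_\xi$, so there is a $\xi<\kappa$ for
  which $S=\{\alpha \mid x_\alpha \notin F_\xi\}$ has cardinality
  $\kappa^+$.  Choose $\beta \in S$ with $\kappa$ predecessors in $S$.
  Since $e_\beta$ is injective, one such predecessor $\alpha$ has
  $e_\beta(\alpha) \geq \xi$.  Then neither $x_\alpha$ nor $x_\beta$ is
  in $F_{e_\beta(\alpha)}$, a contradiction.  The thread is not
  realized, and we apply Theorem~\ref{thm:main}.
\end{proof}

The following refines the example of Sparre Andersen and Jessen
\cite{AJ}.

\begin{proposition}
  \label{prop:AJ}
  Let $t_n \in [0,1]$, with $\sum_{n \in \nat} t_n=\infty$.  There are
  separable metric spaces $X_n$, compact sets $K_n \subseteq X_n$, and
  a compatible family of probability valuations on the product system
  that has no limit, although $1-\nu_n^\bullet(K_n) \leq t_n$ for all
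  $n$.
\end{proposition}
\begin{proof}
  Let $\lambda$ be Lebesgue measure on $T=\real/\mathbb Z$.  Fix sets
  $Y_0 \supseteq Y_1 \supseteq \cdots$ of outer measure $1$ with empty
  intersection, for instance the tails of a partition of $T$ into a
  sequence of Bernstein sets.  Let $s_n=\frac12\sum_{k<n} t_k$, and let
  $K_n$ be the complement in $T$ of the image of the open interval
  $(s_n,s_n+t_n)$.  These bounded intervals cover $(0,\infty)$, so
  each point of $T$ is outside infinitely many $K_n$.  Hence the sets
  $X_n=Y_n \cup K_n$ have empty intersection.

  For $U$ open in $T^J$, put
  $\nu_J(U \cap X_J)=\lambda\{z \in T \mid (z,\dots,z) \in U\}$.  This
  depends only on $U \cap X_J$, because $\bigcap_{n \in J} X_n$ has
  outer measure $1$.  So $\nu_J$ is a probability valuation on $X_J$
  \cite[Proposition~5.2]{GL18}.  The family is compatible, and
  $\nu_n^\bullet(K_n) \geq \lambda(K_n)=1-t_n$.  The sets of
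  non-constant tuples in $X_J$ form an open net $u$ with $\mass u=0$
  and $|u|=\prod_n X_n$.  By Lemma~\ref{lem:cover}, there is no limit.
\end{proof}

\begin{remark}
  \label{rem:gap}
  Theorem~\ref{thm:compact} and Proposition~\ref{prop:AJ} each refute
  \cite[Theorem~5.3]{GL18}.  The proof given there embeds
  $X=\prod_i X_i$ in the product $Y$ of the lifted spaces
  $X_{i\bot}$.  For a basic open set $B$ of $Y$, it treats $B \cap X$
  as another basic open set.  When $I$ is infinite and $B \cap X$ is
  non-empty, that set is not open in $Y$.

  For uncountable $I$, the statement fails even with $X_i=\real$ and
  probability valuations, a phenomenon known in measure theory
  \cite{KM}.  Let $I=\{*\} \cup [0,1]$, draw $x_*$ uniformly from
  $[0,1]$, put $x_t=1/(x_*-t)$ almost surely, and let the $\nu_J$ be
  the finite-dimensional laws.  The open sets
  $\{x_* \notin [0,1]\}$ and $\{x_t(x_*-t) \neq 1\}$, $t \in [0,1]$,
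  cover $\real^I$, and a limit would vanish on each of them.
\end{remark}

\section{Projective systems of partition-complete spaces}
\label{sec:pc}

Call a decreasing sequence ${(E_k)}_k$ of subsets of a space $Y$ a
\emph{compact sequence} if the open sets that contain some $E_k$ form a
Scott-open subset of $\Open Y$.  If $Y$ is sober, (F1) then provides a
compact saturated set, the \emph{core} of the sequence, such that an
open set contains the core if and only if it contains some $E_k$.

\begin{fact}
  \label{fact:core}
  Let $f$ be a continuous map between sober spaces, and let
  ${(E_k)}_k$, ${(E'_k)}_k$ be compact sequences with cores $Q$, $Q'$.
  If $f[E_k] \subseteq E'_k$ for all large $k$, then
  $f[Q] \subseteq Q'$.
\end{fact}
Indeed, the inverse image of each open neighborhood of $Q'$ contains
some $E_k$, hence $Q$, and $Q'$ is saturated.

\begin{definition}
  Two players $\beta$ and $\alpha$ play as follows on a space $Y$.  Let
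  $B_{-1}=Y$.  In round $k \in \nat$, $\beta$ picks a non-empty
  crescent $A_k \subseteq B_{k-1}$, and $\alpha$ answers with a
  non-empty relatively open subset $B_k$ of $A_k$.  Player $\alpha$
  wins if ${(B_k)}_k$ is a compact sequence.  We call $Y$
  \emph{partition-complete} if $\alpha$ has a winning strategy.
\end{definition}

A \emph{$\boldsymbol\Pi^0_2$ subset} of a space is one of the form
$\bigcap_{k \in \nat}(O_k \cup F_k)$, with $O_k$ open and $F_k$
closed.  Every $G_\delta$ subset is $\boldsymbol\Pi^0_2$.

\begin{proposition}
  \label{prop:Pi2}
  Every $\boldsymbol\Pi^0_2$ subspace $Y$ of a locally compact sober
  space $L$ is sober and partition-complete.
\end{proposition}
\begin{proof}
  Sobriety passes to $\boldsymbol\Pi^0_2$ subspaces
  \cite[Section~4]{dB}.  Write $Y=\bigcap_k (O_k \cup F_k)$, take
  closures and interiors in $L$, and put $Q_{-1}=L$.

  In round $k$, $\beta$ plays $A_k \subseteq \intr(Q_{k-1})$.  Write
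  $A_k=G_k \cap H_k \cap Y$, with $G_k$ open in $L$ and
  $H_k=\cl(A_k)$.  Player $\alpha$ picks a point of $A_k$ and a compact
  saturated neighborhood $Q_k \subseteq G_k \cap \intr(Q_{k-1})$ of
  it.  If $A_k$ meets $O_k$, these choices are made so that
  $Q_k \subseteq O_k$; otherwise, note that $H_k \subseteq F_k$.  The
  answer is $B_k=A_k \cap \intr(Q_k)$.

  The sets $K_k=Q_k \cap H_k$ decrease, are compact, are sober by
  (F2), and satisfy $B_k \subseteq K_k \subseteq O_k \cup F_k$.  So
  their intersection $K$ lies in $Y$, and then in
  $Y \cap G_k \cap H_k \cap \intr(Q_k)=B_k$ for each $k$.  By (F3),
  applied to the inclusion maps, $K$ is compact and each of its open
  neighborhoods in $L$ contains some $K_k$.  Thus an open subset of $Y$
  contains some $B_k$ if and only if it contains the compact set $K$,
  and $\alpha$ wins.
\end{proof}

\begin{remark}
  This goes strictly beyond LCS-complete spaces.  Let $\mathcal U$ be
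  a free ultrafilter on $\nat$.  The subspace
  $Y=\nat \cup \{\mathcal U\}$ of $\beta\nat$ is $\boldsymbol\Pi^0_2$,
  and its compact subsets are finite.  Suppose that $Y=\bigcap_k O_k$,
  with $O_k$ open in some locally compact sober space.  Choose compact
  saturated neighborhoods $Q_k \subseteq O_k$ of $\mathcal U$ with
  $Q_{k+1} \subseteq \intr(Q_k)$.  By (F3), $\bigcap_k Q_k$ is a
  compact, hence finite, subset of $Y$ with a countable base of
  neighborhoods.  Then $\mathcal U$ is countably generated, which is
  impossible.
\end{remark}

\begin{proposition}
  \label{prop:ML}
  In a projective system of sober partition-complete spaces indexed by
  $\nat$, every closed thread ${(C_n)}_{n \in \nat}$ is realized.
\end{proposition}
\begin{proof}
  Let $V \in \Open X_m$ meet $C_m$.  We look for a point
  $\vec x \in C$ with $x_m \in V$.  Dropping the first $m$ spaces, we
  assume that $m=0$.

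  We run one play in each $X_n$, in which $\alpha$ follows a winning
  strategy.  Its moves are numbered $A_{nk}$, $B_{nk}$, for $k \geq n$.
  By convention, $B_{0,-1}=V$, and $B_{n,n-1}=X_n$ for $n \geq 1$.
  Stage $k$ of the construction produces $A_{nk}$ and $B_{nk}$ for all
  $n \leq k$, and a non-empty relatively open subset $D_k$ of $C_k$
  such that $p_{nk}[D_k] \subseteq B_{nk}$ for all $n \leq k$.

  We begin stage $k$ with $D=C_0 \cap V$ if $k=0$, and with
  $D=C_k \cap p_{k-1,k}^{-1}(D_{k-1})$ otherwise.  This set is
  relatively open in $C_k$.  It is non-empty, by assumption if $k=0$,
  and because $p_{k-1,k}[C_k]$ is dense in $C_{k-1}$ otherwise.  For
  $n=0,\dots,k$ in turn, we let $\beta$ play
  \[
    A_{nk}=\cl(p_{nk}[D]) \cap B_{n,k-1} \cap p_{n-1,n}^{-1}(B_{n-1,k}),
  \]
  where the last term is omitted if $n=0$, and we then shrink $D$ as
  described below.  The second term contains $p_{nk}[D]$ by the way we
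  began the stage, and the third does by the previous step of the
  stage.  So $A_{nk}$ is a crescent in which $p_{nk}[D]$ is dense, and
  the move is legal.  The answer $B_{nk}=A_{nk} \cap O$, with $O$ open,
  must meet $p_{nk}[D]$.  We replace $D$ by $D \cap p_{nk}^{-1}(O)$.
  This is still non-empty and relatively open, and now
  $p_{nk}[D] \subseteq B_{nk}$.  The last value of $D$ is $D_k$.

  Let $Q_n$ be the core of ${(B_{nk})}_{k \geq n}$.  Then
  $Q_0 \subseteq V$, and $p_{n-1,n}[Q_n] \subseteq Q_{n-1}$ by
  Fact~\ref{fact:core}.  Each $B_{nk}$ is a non-empty subset of $C_n$,
  so the open set $X_n \diff C_n$ does not contain $Q_n$.  By (F2), the
  sets $Q_n \cap C_n$ form a projective system of non-empty compact
  sober spaces, and (F3) gives the required point.
\end{proof}

Combining this with Theorem~\ref{thm:main}, we obtain the following.
By Proposition~\ref{prop:Pi2}, it contains cases (b) and (c) of the
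introduction.

\begin{theorem}[Projective limits, partition-complete case]
  \label{thm:pc}
  If $I$ has a countable cofinal subset and every $X_i$ is sober and
  partition-complete, then every compatible family of valuations,
  locally finite or not, has a unique limit.  \qed
\end{theorem}

\section{Tightness of limits}
\label{sec:tight}

The proof of \cite[Theorem~9.4]{GL18} builds a projective system of
compact $G_\delta$ sets, one space at a time.  We follow that pattern
with compact sequences of constructible sets, which can be measured
without extending valuations to Borel measures.

\begin{definition}
  A valuation $\nu$ is \emph{compactly regular} if the following holds
  for every open set $V$ with $\nu(V)<\infty$.  For every decreasing
  sequence ${(E_k)}_k$ of constructible subsets of $V$ and every
  $r<\inf_k \nu(E_k)$, there is a compact sequence of constructible
  sets $E'_k \subseteq E_k$ with $r<\inf_k \nu(E'_k)$.
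\end{definition}

\begin{proposition}
  \label{prop:regular}
  Let ${(\nu_n)}_{n \in \nat}$ be a compatible family of compactly
  regular valuations on sober spaces $X_n$.
  \begin{enumerate}
  \item If every $\nu_n$ is locally finite, then the family has a
    limit.
  \item If the family has a limit, then that limit is tight.
  \end{enumerate}
\end{proposition}
\begin{proof}
  We first claim that, if $V \in \Open X_m$ and $r<\nu_m(V)<\infty$,
  then there is a compact set $Q \subseteq p_m^{-1}(V)$ such that
  $\mass u \geq r$ for every open net $u$ with $Q \subseteq |u|$.

  By induction on $n \geq m$, choose compact sequences
  ${(E_{nk})}_k$ of constructible subsets of $p_{mn}^{-1}(V)$ with
  $r<\inf_k \nu_n(E_{nk})$.  For $n=m$, apply compact regularity to the
  constant sequence $V$.  For $n+1$, apply it to the sequence
  ${(p_{n,n+1}^{-1}(E_{nk}))}_k$.  Let $Q_n$ be the core of
  ${(E_{nk})}_k$.  Then $Q_m \subseteq V$ and
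  $\nu_n^\bullet(Q_n) \geq r$.  By Fact~\ref{fact:core} and (F2), the
  $Q_n$ form a projective system of compact sober spaces.  By (F3), its
  limit $Q$ is a compact subset of $p_m^{-1}(V)$.  If
  $Q \subseteq |u|$, then $p_n[Q] \subseteq U_n$ for some $n \geq m$.
  By (F3) again, $Q_l \subseteq p_{nl}^{-1}(U_n) \subseteq U_l$ for
  some $l \geq n$, so $\mass u \geq \nu_l(U_l) \geq r$.

  1.  Let $p_m^{-1}(V) \subseteq |u|$ and $r<\nu_m(V)$.  Shrink $V$ so
  that $r<\nu_m(V)<\infty$.  The claim gives $\mass u \geq r$, so the
  condition of Lemma~\ref{lem:cover} holds.

  2.  Let $\nu$ be the limit, and let $r<\nu(U)$.  If some $x \in U$
  has no open neighborhood of finite value, then
  $\nu^\bullet(\{x\})=\infty$ and we are done.  Otherwise, $U$ is the
  directed union of its subsets $p_m^{-1}(V)$ with $m \in \nat$, $V$
  open and $\nu_m(V)<\infty$.  One of them has $r<\nu_m(V)$.  Since
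  $\nu(|u|)=\mass u$ for all $u$, the claim gives a compact set
  $Q \subseteq U$ with $\nu^\bullet(Q) \geq r$.
\end{proof}

\begin{lemma}
  \label{lem:pc:regular}
  Every valuation $\nu$ on a partition-complete space $Y$ is compactly
  regular.
\end{lemma}
\begin{proof}
  Replacing $\nu$ by $\nu_{|V}$, we assume that $\nu$ is bounded.

  Step 1.  Let $E$ be constructible, and let $s$ assign to each
  non-empty crescent $A \subseteq E$ a non-empty relatively open subset
  $s(A)$.  We claim that for each $\delta>0$, some finite union of sets
  $s(A)$ has value greater than $\nu(E)-\delta$.  By additivity, we may
  assume that $E=O \diff W_0$, with $W_0 \subseteq O$ open.  Put
  $W_{\xi+1}=W_\xi \cup s(O \diff W_\xi)$ as long as $W_\xi \neq O$,
  and take unions at limit ordinals.  These sets are open and increase
  strictly, so $W_\theta=O$ for some $\theta$.  Induction on
  $\eta \leq \theta$, using Scott-continuity at limits, gives
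  \[
    \nu(W_\eta)=\nu(W_0)+\sum_{\xi<\eta} \nu(s(O \diff W_\xi)).
  \]
  The case $\eta=\theta$ proves the claim, since the sets in the sum
  are disjoint.

  Step 2.  Fix a winning strategy $\sigma$.  Let ${(E_k)}_k$ and $r$ be
  as in the definition, and let $0<\epsilon<\inf_k \nu(E_k)-r$.  We
  build finite sets $T_k$ of partial plays of $k+1$ rounds that follow
  $\sigma$.  Write $B(t)$ for the last move of $t$, and put
  $E'_k=\bigcup_{t \in T_k} B(t)$.  The set $T_{-1}$ consists of the
  empty play, for which $B(t)=Y$.

  For each $t \in T_{k-1}$, apply Step~1 to $E=B(t) \cap E_k$, where
  $s(A)$ is the answer of $\sigma$ when $\beta$ plays $A$ after $t$.
  This selects finitely many extensions of $t$ by one round, and we let
  $T_k$ consist of all the selected plays.  Then
  $E'_k \subseteq E'_{k-1} \cap E_k$, and if $\delta$ is small enough,
  the difference between these two sets has value less than
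  $\epsilon/2^{k+1}$.  By induction,
  $\nu(E_k \diff E'_k)<\epsilon(1-2^{-k-1})$.  Hence
  $r<\inf_k \nu(E'_k)$.

  Step 3.  Suppose that ${(E'_k)}_k$ is not a compact sequence.  Then
  some directed family ${(U_a)}_a$ of open sets covers some $E'_{k_0}$,
  while no $U_a$ contains any $E'_k$.  For each $a$, the plays
  $t \in \bigcup_k T_k$ with $B(t) \not\subseteq U_a$ form a tree that
  meets every level $T_k$.  By K\"onig's lemma, its infinite branches
  form a non-empty closed subset of the compact space $\prod_k T_k$.
  As $a$ varies, these closed sets form a filtered family, so they
  share a branch ${(t_k)}_k$.  That branch is a play following
  $\sigma$, and $B(t_{k_0}) \subseteq \bigcup_a U_a$.  Since $\alpha$
  wins, some $U_a$ contains some $B(t_k)$, a contradiction.
\end{proof}

Lemma~\ref{lem:pc:regular} and Proposition~\ref{prop:regular}, item~2,
yield the following.

\begin{theorem}
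  \label{thm:pc:tight}
  The limit obtained in Theorem~\ref{thm:pc} is tight.  \qed
\end{theorem}

\section{Projective systems of countably based spaces}
\label{sec:cb}

Let $P$ be the powerset of $\nat$ with the Scott topology.  It is
locally compact and sober, and the sets $\upc a$, for finite
$a \subseteq \nat$, form a base.  Every countably based $T_0$ space
embeds in $P$.  The Cantor topology on $P$ is finer and has the same
Borel sets, and its clopen sets are constructible in the Scott
topology.  We call a space \emph{analytic} if it is a continuous image
of a Polish space; every Borel subspace of $P$ is analytic.

\begin{lemma}
  \label{lem:cb}
  Let $\nu$ be a valuation on a countably based sober space $Y$.  If
  $\nu$ is tight, or if $Y$ is analytic, then $\nu$ is compactly
  regular.
\end{lemma}
\begin{proof}
  Replacing $\nu$ by $\nu_{|V}$, we assume that $\nu$ is bounded.  We
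  view $Y$ as a subspace of $P$, and compute $\upc$ and $\dc$ in $P$.
  By (F4), there is a Borel measure $\mu$ on $P$ with
  $\mu(E)=\nu(E \cap Y)$ for all open $E$, hence for all constructible
  $E$.

  Step 1.  For finite $a$, let $S_a=\upc(Y \cap \upc a)$.  We claim
  that $\upc a \diff S_a$ is $\mu$-negligible.

  Assume that $\nu$ is tight, and let $r<\mu(\upc a)$.  There is a
  compact $K \subseteq Y \cap \upc a$ with $\nu^\bullet(K) \geq r$.
  The finite unions of basic open sets that contain $K$ form a
  countable filtered family with intersection $\upc K$.  So $\upc K$ is
  a Borel subset of $S_a$ with $\mu(\upc K) \geq r$, and the claim
  follows.

  Assume instead that $Y$ is the image of a Polish space under a
  continuous map $g$.  Then $g$ is Borel for the Cantor topology, and
  $S_a=\{y \mid \exists z,\ a \subseteq g(z) \subseteq y\}$ is the
  projection of a Borel set.  So $S_a$ is $\mu$-measurable, by Lusin's
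  theorem \cite[Theorem~21.10]{Kechris}.  If the claim fails, then
  $\upc a \diff S_a$ contains a Cantor-compact set $K$ with
  $\mu(K)>0$.  The set $\dc K$ is Scott-closed: if $y$ is included in
  no member of $K$, then by compactness the same holds of a finite
  subset of $y$.  Moreover $\upc a \cap \dc K$ misses $Y$, since $K$
  misses $S_a$.  So this crescent has measure $0$, although it contains
  $K$, a contradiction.

  Step 2.  We claim that $P \diff Y$ is negligible.  By Step~1, almost
  every $y \in P$ is in $S_a$ for all finite $a \subseteq y$.  For such
  a $y$, the closed subset $F=Y \cap \dc y$ of $Y$ meets $\upc a$ if
  and only if $a \subseteq y$.  Hence $F$ is non-empty, and it meets
  $\upc a \cap \upc b=\upc(a \cup b)$ whenever it meets $\upc a$ and
  $\upc b$.  So $F$ is irreducible.  By sobriety, it is the closure in
  $Y$ of a point $x$.  Then $x$ and $y$ have the same finite subsets,
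  and $y=x \in Y$.

  Step 3.  Let ${(E_k)}_k$ and $r$ be as in the definition of compact
  regularity.  Write $E_k=\widehat E_k \cap Y$, for a decreasing
  sequence of constructible subsets $\widehat E_k$ of $P$.  By Step~2
  and inner regularity, there is a Cantor-compact set
  $K \subseteq Y \cap \bigcap_k \widehat E_k$ with $\mu(K)>r$.  Write
  $K$ as the intersection of a decreasing sequence of Cantor-clopen
  sets $L_k$, and put $E'_k=E_k \cap L_k$.  Then $K \subseteq E'_k$ and
  $\nu(E'_k) \geq \mu(K)$.  A Scott-open set containing $K$ is
  Cantor-open, so it contains some $L_k$.  Thus an open subset of $Y$
  contains some $E'_k$ if and only if it contains $K$.  As $K$ is
  compact in $Y$, ${(E'_k)}_k$ is a compact sequence.
\end{proof}

\begin{theorem}[Projective limits, countably based case]
  \label{thm:cb}
  Assume that $I$ has a countable cofinal subset and that every $X_i$
  is countably based and sober.  A compatible family of locally finite
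  valuations $\nu_i$ has a tight limit if and only if every $\nu_i$ is
  tight.  If every $X_i$ is analytic, then it always has a tight limit.
\end{theorem}
\begin{proof}
  Images of tight valuations are tight.  The other assertions follow
  from Lemma~\ref{lem:cb} and Proposition~\ref{prop:regular}.
\end{proof}

In this setting, therefore, the uniform tightness condition of
\cite{GL18} reduces to the tightness of each $\nu_i$.  Sobriety cannot
be dropped: in \cite[Remark~8.2]{GL18}, the spaces are countably based
and every open set is compact, so the valuations are tight.  We now
examine the countable base, then local finiteness.

\begin{remark}
  On Hausdorff spaces, a compatible sequence of Radon probability
  measures always has a limit.  The analogue for tight probability
  valuations fails on sober spaces, even countable $T_1$ ones.

  Let $Z$ be the set of finite binary words, $\lambda$ be the
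  coin-tossing measure on $\{0,1\}^\nat$, and $N_s$ be the cylinder of
  a word $s$.  For $S \subseteq Z$, let $S_k$ be the union of the $N_s$
  over the words $s \in S$ of length $k$.  Declare $S$ open if
  $\lim_k \lambda(N_s \diff S_k)=0$ for every $s \in S$.  Since
  $S \mapsto S_k$ preserves unions and intersections, this is a
  topology.

  A set with at most one word of each length is closed, so $Z$ is
  $T_1$.  The extensions of a word form an open set, so the elements of
  an irreducible closed set $F$ are pairwise comparable in the prefix
  order.  Then all subsets of $F$ are closed, and $F$ is a singleton.
  Hence $Z$ is sober.

  For $S$ open, the definition of the topology shows that the two
  expressions
  \[
    \nu(S)=\lambda\Bigl(\bigcup_{s \in S} N_s\Bigr)=\lim_k \lambda(S_k)
  \]
  agree.  By the second, $\nu$ is modular.  By the first, $\nu(S)$ is
  the supremum of $\lambda(\bigcup_{s \in K} N_s)$ over the finite sets
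  $K \subseteq S$, so $\nu$ is Scott-continuous and tight.  Let $X_n$
  be the open subspace of words of length at least $n$, which is sober
  by (F2), with inclusions as bonding maps.  Since
  $\nu(S \cap X_n)=\nu(S)$, the restrictions of $\nu$ form a compatible
  family of tight probability valuations.  The limit space is empty.
\end{remark}

Valuations with values in $\{0,\infty\}$ are always tight, as
singletons show.  Our last result thus implies that
Theorem~\ref{thm:cb} fails without local finiteness, already on
subspaces of $\mathbb Q$.  It also shows that, among co-analytic
subspaces of $P$, Theorem~\ref{thm:pc} extends to no larger class that
is closed under $\boldsymbol\Pi^0_2$ subspaces.  The
\emph{quasi-Polish} spaces are, up to homeomorphism, the
$\boldsymbol\Pi^0_2$ subspaces of $P$.

\begin{proposition}
  A co-analytic subspace $Y$ of $P$ is quasi-Polish if and only if
  every projective system of $\boldsymbol\Pi^0_2$ subspaces of $Y$
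  indexed by $\nat$ has the extension property.  When the property
  fails, it fails for valuations with values in $\{0,\infty\}$.
\end{proposition}
\begin{proof}
  If $Y$ is quasi-Polish, then so are its $\boldsymbol\Pi^0_2$
  subspaces, and we use Proposition~\ref{prop:Pi2} and
  Theorem~\ref{thm:pc}.

  Otherwise, the main theorem of de Brecht \cite{dB} states that $Y$
  has a $\boldsymbol\Pi^0_2$ subspace $S$ homeomorphic to one of the
  following: $\mathbb Q$; $\nat$ with the cofinite topology; $\nat$
  with the Scott topology; or the space $S_0$ of finite words over
  $\nat$, in which the sets $\cone s$ of extensions of a word $s$ form
  a subbase of closed sets.  It is enough to find a system of non-empty
  open or closed subspaces $X_n$ of $S$ whose bonding maps have dense
  images and whose limit is empty.  Indeed, the valuations that map
  every non-empty open set to $\infty$ are then compatible and have no
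  limit.

  In the first three cases, let $X_n$ be $S$ minus its first $n$
  points, using any enumeration of $\mathbb Q$ and the usual one of
  $\nat$, with inclusions as bonding maps.

  For $S_0$, let $X_n$ be the topological sum of the subspaces
  $\cone s$ with $s$ of length $n+1$.  The inclusion $X_{n+1} \to X_n$
  is continuous.  Its image is dense, because a finite union of sets
  $\cone t$ that contains all the one-letter extensions of $s$ contains
  $s$.  The limit is empty.  Finally, each $X_n$ is a sum of countably
  many copies of $S_0$, and so is
  \[
    F=\bigcup_k \cone{0^k1}
    =\bigcap_n \Bigl(\cone{0^n} \cup \bigcup_{k<n} \cone{0^k1}\Bigr).
  \]
  Indeed, $\cone{0^k1}$ is closed, and so is its complement
  $F \cap (\cone{0^{k+1}} \cup \bigcup_{l<k} \cone{0^l1})$ in $F$.
  Thus each $X_n$ is homeomorphic to the closed subspace $F$ of $S_0$.
\end{proof}

\end{document}
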